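# A one-step proof of the Kurkoski–Yagi quantization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkoski and Yagi showed that a cubic-time dynamic program finds a quantizer of a binary-input channel that maximizes mutual information over all quantizers, including stochastic ones. Known proofs first show that some optimal quantizer is deterministic with interval cells, and then analyze the program on that class. We show directly that the unrestricted optimum satisfies the program's recursion. The main step uses only that a convex function of one variable with $F(-\varepsilon)\le F(0)$ has $F(0)\le F(1)$.

## 1. The theorem

Let $X\in\{1,2\}$ have distribution $(p_1,p_2)$. Let $Y\in\{1,\dots,M\}$ be the output of a channel with transition probabilities $P_{y|x}$. A *quantizer* is any stochastic matrix $Q(z|y)$. It turns $Y$ into a *level* $Z\in\{1,\dots,K\}$.

We assume $p_1,p_2>0$, since otherwise $I(X;Z)=0$ for every quantizer. We delete outputs that never occur. We assume $K\le M$, since otherwise $Z=Y$ is optimal. Zero transition probabilities and equal likelihood ratios are allowed.

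Put $w_y=(p_1P_{y|1},\,p_2P_{y|2})$. For $r,s\ge0$ put
$$
\varphi(r,s)=r\log\frac{r}{p_1(r+s)}+s\log\frac{s}{p_2(r+s)},
$$
where a term with coefficient zero is zero. By the definition of mutual information,
$$
I(X;Z)=\sum_z\varphi(u_z),\qquad\text{where } u_z=\sum_y Q(z|y)\,w_y .
$$

**The algorithm of [1].** Number the outputs so that $P_{y|1}/P_{y|2}\in[0,\infty]$ is nondecreasing in $y$. Let $\iota(a,m)=\varphi(w_{a+1}+\dots+w_m)$. For $1\le k\le K$ and $k\le m\le k+M-K$, compute
$$
S_1(m)=\iota(0,m),\qquad
S_k(m)=\max_{k-1\le a<m}\big[S_{k-1}(a)+\iota(a,m)\big]\quad(k\ge2).
$$
Trace maximizers back from $S_K(M)$ to obtain $0=a_0<a_1<\dots<a_K=M$. Return the quantizer that sends $a_{z-1}+1,\dots,a_z$ to level $z$.

**Theorem (Kurkoski–Yagi [1]).** *For every binary-input channel and every input distribution, the returned quantizer maximizes $I(X;Z)$ over all $K$-level quantizers, including stochastic ones. The algorithm takes $\Theta(M^3)$ operations in the worst case.*

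Arithmetic operations, comparisons and logarithms have unit cost.

## 2. Known proofs and what is new

### Known proofs

All earlier proofs I know go through a structure theorem: *some optimal quantizer is deterministic and its cells are intervals.* There are three routes to it.

**The original route.** Kurkoski and Yagi remove randomization by maximizing a convex function at a vertex of a polytope. They obtain intervals from the minimum-impurity theorem of Burshtein, Della Pietra, Kanevsky and Nádas [2]. The faster algorithm of Iwata and Ozawa [3] and its generalization by He, Cai, Song and Mei [4] rest on the same structure theorem.

**Extreme points.** One shows that the extreme points of the set of achievable laws of $(X,Z)$ come from interval quantizers, and then applies the maximum principle for convex functions. Results of this kind are due to Barnes, Hoffman and Rothblum [5], Tsitsiklis [6], and Pensia, Asadi, Jog and Loh [7]. Consecutive optimal partitions were studied earlier by Chakravarty, Orlin and Rothblum [8].

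**Nearest centroids.** The simplest earlier proof I know specializes the argument of Chou [9]; see also [2, 10]. Write $t_y=\Pr(X=1\mid Y=y)$. In its shortest form the proof runs as follows.

1. For each used level, form the centroid $r_z=\Pr(X=1\mid Z=z)$ and the cross-entropy $\ell_z(t)=-t\log r_z-(1-t)\log(1-r_z)$. Let $g(y)$ be a level minimizing $\ell_z(t_y)$.
2. Use Gibbs' inequality to obtain $H(X|g(Y))\le \mathbb E\min_z\ell_z(t_Y)\le \mathbb E\,\ell_Z(t_Y)=H(X|Z)$.
3. Show that the lower envelope of the $\ell_z$ has interval cells. This needs a consistent tie-breaking rule, and a check of the case $r_z\in\{0,1\}$, where $\ell_z$ takes infinite values.
4. Split cells until there are exactly $K$.
5. Show that the dynamic program is optimal among interval quantizers.

### What is new

The contribution is a direct proof that the optimum over *all stochastic quantizers* satisfies the algorithm's recursion. It rests on one observation:

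> In an optimal quantizer, a level that receives some of the last output $m$ and some of an output $b$ can take all of $b,\dots,m$ without loss.

This observation replaces steps 1–3 and gives the recursion at the same time. Step 4 remains as a one-line boundary case. The proof has no derandomization step, structure theorem, extreme points, separating hyperplanes or centroids. Ties and zero transition probabilities need no separate treatment. The structure theorem becomes a corollary.

Moving a small amount of probability between levels is a standard device in extreme-point arguments such as [7], and I borrow it from them. Its use to obtain the recursion directly is, to my knowledge, new.

## 3. The proof

We need two elementary facts.

**(A)** *If $b\le y\le m$, then $w_y$ is a nonnegative combination of $w_b$ and $w_m$.*

Indeed, $w_y$ is a positive multiple of $(t_y,1-t_y)$, and the sorting gives $t_b\le t_y\le t_m$.

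**(B)** *The function $\varphi$ is continuous, $\varphi(\lambda u)=\lambda\varphi(u)$ for $\lambda\ge0$, and $\varphi(u+v)\le\varphi(u)+\varphi(v)$. In particular, $\varphi$ is convex.*

Indeed, $\varphi(r,s)$ is a linear function minus $(r+s)\,h\big(\tfrac r{r+s}\big)$, where $h$ is the binary entropy. The inequality is exactly the concavity of $h$.

For a stochastic quantizer of the outputs $1,\dots,m$ into $k$ levels, put $u_z=\sum_{y\le m}Q(z|y)w_y$ and call $\sum_{z\le k}\varphi(u_z)$ its *value*. Let $V_k(m)$ be the largest value, which exists by compactness. Then $V_1(m)=\iota(0,m)$ and $V_K(M)=\max_Q I(X;Z)$.

**Lemma.** *For $2\le k\le m\le M$,*
$$
V_k(m)=\max_{k-1\le a<m}\big[V_{k-1}(a)+\iota(a,m)\big].
$$

*Proof.* Each term on the right is the value of a quantizer, so "$\ge$" holds.

For "$\le$", let $Q$ attain $V_k(m)$. Number the levels so that $Q(k|m)>0$, and let $b$ be the first output with $Q(k|b)>0$. For $z<k$, let $d_z=\sum_{y=b}^m Q(z|y)\,w_y$ be level $z$'s share of the block $\{b,\dots,m\}$. Define
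$$
F(t)=\sum_{z<k}\varphi(u_z-t\,d_z)+\varphi\Big(u_k+t\sum_{z<k}d_z\Big).
$$
Then $F(0)=V_k(m)$. Also, $F(1)$ is the value of the quantizer $Q'$ that sends the whole block to level $k$ and agrees with $Q$ on the outputs before $b$.

We can also move a little in the opposite direction. By (A), $d_z=\alpha_zw_b+\beta_zw_m$ with $\alpha_z,\beta_z\ge0$. For every $z<k$, move probability $\varepsilon\alpha_z$ from $Q(k|b)$ to $Q(z|b)$, and probability $\varepsilon\beta_z$ from $Q(k|m)$ to $Q(z|m)$. Since $Q(k|b)$ and $Q(k|m)$ are positive, for small $\varepsilon>0$ this gives a quantizer, and its value is $F(-\varepsilon)$.

Hence $F(-\varepsilon)\le F(0)$. Since $F$ is convex on $[-\varepsilon,1]$,
$$
V_k(m)=F(0)\le F(1).
$$

Under $Q'$, level $k$ receives exactly the block, and the other levels share $1,\dots,b-1$. So if $b\ge k$, then $F(1)\le V_{k-1}(b-1)+\iota(b-1,m)$, as required. If $b<k$, then $Q'$ keeps $k,\dots,m$ together, and (B) gives
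$$
F(1)\le\sum_{y<k}\varphi(w_y)+\varphi(w_k+\dots+w_m)\le V_{k-1}(k-1)+\iota(k-1,m).\tag{$*$}
$$
∎

*Proof of the Theorem.* The arrays $S$ and $V$ have the same initial values and the same recursion, so $S_K(M)=V_K(M)$. The returned quantizer therefore has mutual information
$$
\sum_z\iota(a_{z-1},a_z)=S_K(M)=\max_Q I(X;Z).
$$
Sorting and tabulating $\iota$ from prefix sums take $O(M^2)$ operations. The recursion examines $(K-1)\binom{M-K+2}{2}$ terms. This is always $O(M^3)$, and it has order $M^3$ when $K=\lfloor M/2\rfloor$. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

**Other objectives.** The proof used $\varphi$ only through (B). It therefore applies unchanged when $h$ is replaced by any continuous concave function on $[0,1]$, such as the Gini index or the error probability.

**Merging ties.** In [1], outputs with equal likelihood ratios are merged before the algorithm runs. Our proof shows that this is unnecessary. It is also harmless. If $w_{y+1}=\lambda w_y$, then the pair contributes
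$$
\frac{Q(z|y)+\lambda Q(z|y+1)}{1+\lambda}\,(w_y+w_{y+1})
$$
to $u_z$, and these coefficients sum to $1$ over $z$. So the merged and unmerged channels achieve the same tuples $(u_z)$.

**All optimal quantizers.** Kurkoski and Yagi sketch, using [10], that keeping all ties in the traceback finds every optimal quantizer. The argument of the Lemma gives a full proof of this as well.

**Proposition.** *Suppose the likelihood ratios are distinct and $1\le k\le m\le M$. Up to the numbering of levels, every quantizer attaining $V_k(m)$ is obtained by tracing back maximizers in the Lemma. In particular, it is deterministic, with $k$ nonempty interval cells.*

*Proof.* Since $h$ is strictly concave, the inequality in (B) is strict exactly when $u$ and $v$ are linearly independent. We induct on $k$. The case $k=1$ is trivial, so let $k\ge2$ and let $Q$ be optimal.

*No level is empty.* Otherwise fewer than $m$ levels are used, so some level $z$ receives two different outputs with positive probability. For one of them, say $y$, the vectors $w_y$ and $u_z$ are independent. Moving $Q(z|y)w_y$ from level $z$ to the empty level would strictly increase the value.

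*Any two level vectors are independent.* Otherwise merging the two levels would give an optimal quantizer with an empty level.

Now number the levels and define $b$, $d_z$ and $Q'$ as in the Lemma. Suppose $d=d_z\ne0$ for some $z<k$. For small $\varepsilon>0$, level $k$ can pass $\varepsilon d$ to level $z$, as in the Lemma. Level $z$ can also pass $\varepsilon d$ to level $k$, since $d$ is its own share of the block. Neither move increases the value. Adding the two resulting inequalities gives
$$
\varphi(u_z+\varepsilon d)+\varphi(u_z-\varepsilon d)+\varphi(u_k+\varepsilon d)+\varphi(u_k-\varepsilon d)\le\varphi(2u_z)+\varphi(2u_k).
$$
But $d$ is independent of at least one of $u_z$ and $u_k$, so the strict form of (B) makes the left side strictly larger. This contradiction shows that every $d_z$ is zero, that is, $Q=Q'$.

If $b<k$, then $w_b$ is independent of $w_{b+1}+\dots+w_m$. The first inequality in $(*)$ is then strict, which contradicts optimality. So $b\ge k$. The restriction of $Q$ to the outputs $1,\dots,b-1$ must attain $V_{k-1}(b-1)$, and $a=b-1$ is a maximizer in the Lemma. Apply the induction hypothesis to that restriction. ∎
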